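\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title[Spectrality for nearly consecutive digit sets]{A Short Proof of the Spectrality of Infinite Convolutions with Nearly Consecutive Digit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b_k\ge 2$ divide $N_k$, and let $B_k$ be a set of $b_k$ integers which reduces to $\{0,1,\dots,b_k-1\}$ modulo $N_k$. Li, Miao and Wang proved that if the proportions of digits outside $\{0,1,\dots,b_k-1\}$ are summable, then the infinite convolution
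$$\delta_{N_1^{-1}B_1}*\delta_{(N_1N_2)^{-1}B_2}*\cdots$$
exists and is a spectral measure. We give a short self-contained proof, with an explicit spectrum that depends only on $\{b_k\}$ and $\{N_k\}$. The key estimate is a telescoping sum of variances, and completeness follows from Bessel's inequality. Neither equi-positivity nor the Jorgensen--Pedersen criterion is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures}
For $\lambda\in\R$, put $e_\lambda(x)=e^{-2\pi i\lambda x}$. A set $\Lambda\subseteq\R$ is a \emph{spectrum} of a Borel probability measure $\mu$ on $\R$ when $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$, and a measure that has a spectrum is called \emph{spectral}. The subject goes back to Fuglede \cite{Fug}, who related spectra of Lebesgue measure on a domain to tilings by translations.

Jorgensen and Pedersen \cite{JP} found the first singular non-atomic spectral measure, a Cantor measure of contraction ratio $1/4$. They also showed that $\Lambda$ is a spectrum of a compactly supported measure $\mu$ exactly when
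\begin{equation}\label{eq-JP}
  \sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2=1\qquad\text{for all }\xi\in\R.
\end{equation}
This criterion, which remains valid without compact support, has become the usual way to prove completeness.

\subsection{Infinite convolutions}
Write $\delta_A$ for the uniform probability measure on a nonempty finite set $A$. The \emph{infinite convolution} $\delta_{A_1}*\delta_{A_2}*\cdots$ is said to exist if the measures $\delta_{A_1}*\cdots*\delta_{A_n}$ converge weakly to a Borel probability measure, and it then denotes the limit.

Strichartz \cite{Str} began the study of their spectra. His method is to take an increasing sequence of spectra of the finite convolutions, and to show that on the $n$th of these sets the Fourier transform of the $n$th tail stays uniformly away from zero. Dutkay, Haussermann and Lai \cite{DHL} developed this method for self-affine measures, and An, Fu and Lai \cite{AFL} isolated the \emph{equi-positivity} condition under which suitable frequencies can be found. A recent refinement for compactly supported measures is due to Dong, Lu, Yan and Yang \cite{DLYY}.

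An and He \cite{AH} proved spectrality for the consecutive digit sets $\{0,1,\dots,b_k-1\}$ with $b_k\mid N_k$. Li, Miao and Wang \cite{LMW} allowed a summable proportion of the digits to move by arbitrary multiples of $N_k$, and so obtained singular spectral measures with unbounded support. Their proof derives existence from the three series theorem. It then verifies equi-positivity by estimating an infinite product, and invokes a theorem of \cite{LMW2} that equi-positivity implies spectrality. That theorem is proved by selecting a sparse sequence of levels, correcting the frequencies block by block, and checking \eqref{eq-JP}; see also \cite[Section 2]{LW}. The later extensions by Miao and Zhao \cite{MZ1,MZ2} and by Y.-Q. Li \cite{Li} also go through equi-positivity. Our purpose is to give a direct proof which needs none of these results.

\subsection{Main results}
Fix sequences $\{b_k\}$ and $\{N_k\}$ of positive integers with
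\begin{equation}\label{eq-bN}
  b_k\ge2\quad\text{and}\quad b_k\mid N_k,
\end{equation}
and set $P_0=1$ and $P_n=N_1N_2\cdots N_n$. Following \cite{LMW}, we call finite sets $B_k\subseteq\Z$ \emph{nearly consecutive digit sets} if reduction modulo $N_k$ maps $B_k$ bijectively onto $\{0,1,\dots,b_k-1\}$ for each $k$, and
\begin{equation}\label{eq-sum}
  \sum_{k=1}^\infty\frac{c_k}{b_k}<\infty,\qquad\text{where } c_k=\#\big(B_k\setminus\{0,1,\dots,b_k-1\}\big).
\end{equation}
The digits in \cite{LMW} are also required to be nonnegative, which we shall not need. Define sets of integers by $\Lambda_0=\{0\}$ and
\begin{equation}\label{eq-Lambda}
  \Lambda_n=\Big(\Lambda_{n-1}+\frac{P_n}{b_n}\Z\Big)\cap\Big(-\frac{P_n}{2},\frac{P_n}{2}\Big],\qquad n\ge1.
\end{equation}
The following statement is the main theorem of Li, Miao and Wang \cite[Theorem 1.4]{LMW}, together with an explicit spectrum.

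\begin{theorem}\label{thm-main}
  Assume \eqref{eq-bN}, and let $\{B_k\}$ be nearly consecutive digit sets. Then
  $$\mu=\delta_{P_1^{-1}B_1}*\delta_{P_2^{-1}B_2}*\cdots*\delta_{P_n^{-1}B_n}*\cdots$$
  exists, and $\Lambda=\bigcup_{n\ge0}\Lambda_n$ is a spectrum of $\mu$.
\end{theorem}

The case $c_k\equiv0$ is the theorem of An and He. The next example shows what \eqref{eq-Lambda} gives in two special cases.

\begin{example}
  If $N_k=b_k$ for all $k$, then $\Lambda_n=\Z\cap(-P_n/2,P_n/2]$ and $\Lambda=\Z$. Using the intervals $[0,P_n)$ instead would give only the nonnegative integers, so the centring in \eqref{eq-Lambda} matters.

  The measure with unbounded support in \cite[Example 1.6]{LMW} has $b_k=(k+1)^2$, $N_k=2b_k$ and $B_k=\{0,\dots,b_k-2,\,b_k-1+P_k\}$. Its spectrum $\Lambda$ begins with
  $$\Lambda_1=\{-2,0,2,4\},\qquad \Lambda_2=\Lambda_1+\{0,\pm16,\pm32,\pm48,\pm64\}.$$
\end{example}

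Our proof follows Strichartz's method, in the form used in \cite{DHL}, where completeness comes from a lower bound tested on step functions. Replacing frequencies by congruent ones is a device found in \cite{DHL,AFL,LMW}. Comparing perturbed and unperturbed digits through the Borel--Cantelli lemma and total variation is done in \cite{MZ2}, where common spectra are also obtained. The simplification comes from three choices.
\begin{enumerate}
  \item The recursion \eqref{eq-Lambda} centres the whole frequency at every level. The resulting sets are automatically nested, so no levels have to be selected.
  \item On a centred interval, the variance of the unperturbed tail already bounds its Fourier transform from below. This variance is estimated by a telescoping sum, so no infinite product appears.
  \item Step functions are taken on the space of digit sequences instead of the line. Thus neither compact support nor a no-overlap condition is needed, and \eqref{eq-JP} is bypassed.
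\end{enumerate}

The three series theorem can also be removed from the general existence criterion \cite[Theorem 1.1]{LMW}. We include the argument, although Theorem \ref{thm-main} does not depend on it.

\begin{theorem}\label{thm-weak}
  For nonempty finite sets $A_k\subseteq[0,\infty)^d$, the infinite convolution $\delta_{A_1}*\delta_{A_2}*\cdots$ exists if and only if
  \begin{equation}\label{eq-weak}
    \sum_{k=1}^\infty\frac{1}{\#A_k}\sum_{a\in A_k}\frac{|a|}{1+|a|}<\infty.
  \end{equation}
\end{theorem}

Section \ref{sec-pre} introduces the digit space. Section \ref{sec-weak} deals with existence, and Section \ref{sec-main} completes the proof of Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-pre}

Let $\{B_k\}$ be as in Theorem \ref{thm-main}. Give $\Omega=\prod_{k\ge1}B_k$ the product $\PP$ of the uniform measures. The coordinates $X_1,X_2,\dots$ are independent, and
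$$S_n=\sum_{k=1}^n\frac{X_k}{P_k}\qquad(S_0=0)$$
has distribution $\delta_{P_1^{-1}B_1}*\cdots*\delta_{P_n^{-1}B_n}$. Let $Y_k$ be the least nonnegative residue of $X_k$ modulo $N_k$. Then the $Y_k$ are independent, $Y_k$ is uniform on $\{0,1,\dots,b_k-1\}$, and
\begin{equation}\label{eq-Y}
  \Var Y_k=\frac{b_k^2-1}{12},\qquad \PP(X_k\ne Y_k)=\frac{c_k}{b_k}.
\end{equation}

We work in $L^2(\Omega)$, with $\langle f,g\rangle=\E[f\overline g]$. Let $V_n$ be the subspace of functions of $X_1,\dots,X_n$, so that $V_0$ consists of the constants and $\dim V_n=b_1b_2\cdots b_n$. These spaces increase with $n$. Their union is dense, because the cylinder sets form an algebra generating the product $\sigma$-algebra.

\section{Weak convergence of convolutions}\label{sec-weak}

Recall that almost sure convergence of random vectors implies weak convergence of their distributions, by the bounded convergence theorem.

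\begin{proposition}\label{prop-exist}
  The sequence $S_n$ converges almost surely to a finite limit $S$. Hence $\mu$ exists and is the distribution of $S$.
\end{proposition}
\begin{proof}
  By \eqref{eq-sum}, \eqref{eq-Y} and the Borel--Cantelli lemma, almost surely $X_k=Y_k$ for all large $k$. The series $\sum_k Y_k/P_k$ converges, since $0\le Y_k/P_k<1/P_{k-1}\le2^{1-k}$.
\end{proof}

The next proof is the usual Laplace transform argument for series of independent nonnegative terms. It is not used later.

\begin{proof}[Proof of Theorem \ref{thm-weak}]
  Let $Z_k$ be independent and uniform on $A_k$. If \eqref{eq-weak} holds, then $\sum_k|Z_k|/(1+|Z_k|)$ has finite mean and so is almost surely finite. Then $\sum_k|Z_k|<\infty$ almost surely, and the infinite convolution exists.

  Conversely, suppose that it exists, and call it $\nu$. The norm $\|x\|_1=\sum_i|x_i|$ is additive on $[0,\infty)^d$, so
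  $$\prod_{k=1}^n\E e^{-\|Z_k\|_1}=\E e^{-\|Z_1+\cdots+Z_n\|_1}\longrightarrow\int e^{-\|x\|_1}\,\mathrm{d}\nu(x)>0.$$
  Therefore $\sum_k\E(1-e^{-\|Z_k\|_1})<\infty$. This gives \eqref{eq-weak}, since $1-e^{-\|a\|_1}\ge1-e^{-|a|}\ge|a|/(1+|a|)$.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}\label{sec-main}

We first treat the partial sums $S_n$, and then the tails $S-S_n$.

\begin{lemma}\label{lem-finite}
  The sets $\Lambda_n$ increase with $n$, and $\{e_\lambda(S_n):\lambda\in\Lambda_n\}$ is an orthonormal basis of $V_n$.
\end{lemma}
\begin{proof}
  The intervals in \eqref{eq-Lambda} increase and contain $0$, so $\Lambda_{n-1}\subseteq\Lambda_n$. We prove the second claim by induction, the case $n=0$ being trivial.

  Put $q=P_n/b_n$, which is a multiple of $P_{n-1}$. Points of $\Lambda_{n-1}$ differ by less than $P_{n-1}$, so the progressions $\eta+q\Z$, $\eta\in\Lambda_{n-1}$, are disjoint. Each has exactly $b_n$ points in $(-P_n/2,P_n/2]$. Thus $\#\Lambda_n=b_n\,\#\Lambda_{n-1}=\dim V_n$, and only orthogonality remains.

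  Take distinct $\lambda,\lambda'\in\Lambda_n$, and let $\eta,\eta'\in\Lambda_{n-1}$ be congruent to them modulo $q$. Since $qS_{n-1}$ is an integer and $X_n$ is independent of $S_{n-1}$,
  $$\langle e_\lambda(S_n),e_{\lambda'}(S_n)\rangle=\langle e_\eta(S_{n-1}),e_{\eta'}(S_{n-1})\rangle\cdot\E e_{\lambda-\lambda'}(X_n/P_n).$$
  If $\eta\ne\eta'$, the first factor vanishes by induction. If $\eta=\eta'$, then $\lambda-\lambda'=jq$ with $0<|j|<b_n$. The second factor is then $\E e^{-2\pi ijX_n/b_n}$, which vanishes because $X_n$ is uniformly distributed modulo $b_n$.
\end{proof}

\begin{lemma}\label{lem-tail}
  For all sufficiently large $n$, we have $|\E e_\lambda(S-S_n)|\ge1/2$ whenever $|\lambda|\le P_n/2$.
\end{lemma}
\begin{proof}
  Let $U=\sum_{k>n}Y_k/P_k$. By \eqref{eq-Y} and $b_k\le N_k$,
  $$\Var U=\sum_{k>n}\frac{b_k^2-1}{12P_k^2}\le\frac1{12}\sum_{k>n}\Big(\frac1{P_{k-1}^2}-\frac1{P_k^2}\Big)=\frac1{12P_n^2}.$$
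  As $\cos t\ge1-t^2/2$, for $|\lambda|\le P_n/2$ we get
  $$|\E e_\lambda(U)|=|\E e_\lambda(U-\E U)|\ge\E\cos\big(2\pi\lambda(U-\E U)\big)\ge1-2\pi^2\lambda^2\Var U\ge1-\frac{\pi^2}{24}.$$
  By \eqref{eq-Y}, $S-S_n=U$ outside an event of probability at most $\sum_{k>n}c_k/b_k$. Hence
  $$|\E e_\lambda(S-S_n)|\ge1-\frac{\pi^2}{24}-2\sum_{k>n}\frac{c_k}{b_k}.$$
  The last sum tends to $0$ by \eqref{eq-sum}, and $\pi^2/24<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
  By Proposition \ref{prop-exist}, $\mu$ exists and $\varphi\mapsto\varphi(S)$ is an isometry from $L^2(\mu)$ into $L^2(\Omega)$. It is therefore enough to show that $\{e_\lambda(S):\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\Omega)$.

  Any two points of $\Lambda$ lie in $\Lambda_n$ for all large $n$. So orthonormality follows from Lemma \ref{lem-finite} by bounded convergence.

  Suppose that $h\in L^2(\Omega)$ is orthogonal to $e_\lambda(S)$ for every $\lambda\in\Lambda$, and choose $f_n\in V_n$ with $\|f_n-h\|\to0$. The tail $S-S_n$ is independent of $X_1,\dots,X_n$, so for $\lambda\in\Lambda_n$,
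  $$\langle f_n-h,e_\lambda(S)\rangle=\langle f_n,e_\lambda(S)\rangle=\langle f_n,e_\lambda(S_n)\rangle\cdot\overline{\E e_\lambda(S-S_n)}.$$
  For large $n$, Lemma \ref{lem-finite}, Lemma \ref{lem-tail} and Bessel's inequality give, in this order,
  $$\|f_n\|^2=\sum_{\lambda\in\Lambda_n}|\langle f_n,e_\lambda(S_n)\rangle|^2\le4\sum_{\lambda\in\Lambda_n}|\langle f_n-h,e_\lambda(S)\rangle|^2\le4\|f_n-h\|^2.$$
  Letting $n\to\infty$ yields $h=0$.
\end{proof}

\begin{remark}
  The proof shows that the isometry $\varphi\mapsto\varphi(S)$ is onto. In particular, each digit $X_k$ agrees almost surely with a Borel function of $S$. Thus almost sure uniqueness of the digit expansion, which step function arguments on the line need as an input, is here a consequence.
\end{remark}

\end{document}
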